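\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\def\ov{\overline}
\def\wgt{{\rm wgt}}
\def\x{{\bf x}}
\def\y{{\bf y}}
\def\a{{\bf a}}
\def\ph{\varphi}
\def\pf{\noindent{\bf Proof}: }
\def\qed{\hfill$\Box$\par\medskip}

\title{Ninth variation characters and the exact range of their tableau realisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamel and King expressed the factorial characters of the classical Lie groups as sums over tableaux, with the weight of each entry depending on one variable and on the diagonal of its box. We determine all formulae of this kind on symplectic tableaux. When factorial powers are replaced by an arbitrary monic polynomial sequence, such a formula exists in rank $n$ if and only if the sequence begins a chain of $n$ sequences linked by three-term recurrences of type $R_I$. This covers generic sequences of type $R_I$, all orthogonal polynomials, and the factorial characters of all four classical families. Conversely, every such weighting whose tableau sums are symmetric and linearly independent arises in this way, up to rescaling. We also address two questions of Hamel and King. We give factorial weights for the even orthogonal tableaux of Koike and Terada, and show that no box-by-box factorial weights exist for the tableaux of Kashiwara and Nakashima.
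\end{abstract}

\section{Introduction}

Fix $n\geq1$ and a field $K$ of characteristic zero. We write $\x=(x_1,\ldots,x_n)$ and $\ov{x}=x^{-1}$. Partitions $\lambda$ have at most $n$ parts, and $F^\lambda$ is the Young diagram of $\lambda$. Let ${\cal T}^{sp}_\lambda$ be the set of King's symplectic tableaux~\cite{Kin}: these are the semistandard tableaux of shape $\lambda$ on the alphabet $1<\ov1<\cdots<n<\ov{n}$ with no $k$ or $\ov{k}$ below row $k$.

Hamel and King~\cite{HK} defined factorial characters by inserting the factorial powers $(x|\a)^m=(x+a_1)\cdots(x+a_m)$ into Weyl's formulae. Their main combinatorial result~\cite[Theorem 13]{HK} is a tableau formula for each classical family, extending the one for factorial Schur functions~\cite{GG,Mac}. In the symplectic case it states that $sp_\lambda(\x,\ov{\x}|\a)$ is equal to
\begin{equation}\label{eqn-Z}
 Z_\lambda=\sum_{T\in{\cal T}^{sp}_\lambda}\ \prod_{(i,j)\in F^\lambda}\wgt(T_{ij}),
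\end{equation}
where, with $a_\ell=0$ for $\ell\leq0$,
\begin{equation}\label{eqn-HK}
 \wgt(T_{ij})=\begin{cases}x_k+a_{2k-1-n+j-i}&\hbox{if $T_{ij}=k$};\\
 \ov{x}_k+a_{2k-n+j-i}&\hbox{if $T_{ij}=\ov{k}$}.\end{cases}
\end{equation}

Goltsblat~\cite{Gol} subsequently replaced factorial powers by an arbitrary monic polynomial sequence. He obtained Littlewood and determinantal identities for the resulting ninth variation characters, but did not treat tableau formulae. These characters include the generalised Schur functions that Sergeev and Veselov~\cite{SV} attached to orthogonal polynomials. Nakagawa, Noumi, Shirakawa and Yamada~\cite{NNSY} have a tableau formula for minors of a generic matrix, but its weights are ratios of minors involving several variables at once. Branching rules in one variable at a time are known for particular families, notably the Koornwinder polynomials~\cite{vDE}.

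One would like the theorem of Hamel and King to hold for every ninth variation character, with the weights of $k$ and $\ov{k}$ still involving $x_k$ alone. This is false, and we find exactly when it is true. The answer is governed by the recurrence
\begin{equation}\label{eqn-RI}
 \ph_{m+1}(y)=(y+b_m)\,\ph_m(y)-(c_my+d_m)\,\ph_{m-1}(y).
\end{equation}
Following Ismail and Masson~\cite{IM} we say that it is of type $R_I$, although we impose no non-vanishing conditions on its coefficients.

Chains of such recurrences are introduced in Section~\ref{sec-chains}. The Lemmas of Section~\ref{sec-lemmas} identify the sums $Z_\lambda$ with the Pl\"ucker coordinates of the kernel of a product of difference operators. They lead in Section~\ref{sec-main} to our first main result, Theorem~\ref{thm-main}, which gives a necessary and sufficient condition for a tableau formula, together with all possible weights. The second, Theorem~\ref{thm-sym}, shows that no determinantal form need be assumed: symmetry and linear independence of the $Z_\lambda$ already force it.

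In Section~\ref{sec-fact} we recover all four cases of~\cite[Theorem 13]{HK}, and show that weights of the form $x_k+\alpha$ and $\ov{x}_k+\alpha$ allow just one further parameter. Hamel and King~\cite[Section 7]{HK} asked for factorial weightings of the even orthogonal tableaux of Koike and Terada~\cite{KT}, and of the symplectic tableaux of De Concini~\cite{DeC} and Kashiwara and Nakashima~\cite{KN}. Corollary~\ref{cor-KT} supplies the former. Section~\ref{sec-KN} shows that the latter cannot be obtained box by box.

\section{Ninth variation characters and chains}\label{sec-chains}

A {\em monic sequence} is a sequence $\ph=(\ph_m)_{m\geq0}$ in $K[y]$ with $\ph_m$ monic of degree $m$. We set $\ph_{-1}=0$. For $\y=(y_1,\ldots,y_n)$ let
\begin{equation}\label{eqn-s}
 s^\ph_\lambda(\y)=\frac{|\,\ph_{\lambda_j+n-j}(y_i)\,|}{|\,\ph_{n-j}(y_i)\,|}\,.
\end{equation}
The denominator is $\prod_{i<j}(y_i-y_j)$. Expansion along the first row gives
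\begin{equation}\label{eqn-top}
 s^\ph_\lambda(\y)=y_1^{\lambda_1}\,s^\ph_{(\lambda_2,\ldots,\lambda_n)}(y_2,\ldots,y_n)+\hbox{lower powers of $y_1$}.
\end{equation}
We shall take $y_i=y(x_i)$ for a non-constant $y\in K(x)$. The ninth variation characters~\cite{Gol} attached to a monic sequence $(f_m(x))$ are the following cases of (\ref{eqn-s}):
\[
\begin{array}{|l|l|l|}\hline
 &y&\ph_m(y)\\ \hline
 gl(n)&x&f_m(x)\\
 sp(2n)&x+\ov{x}&(xf_m(x)-\ov{x}f_m(\ov{x}))/(x-\ov{x})\\
 so(2n+1)&x+\ov{x}&((x+1)f_m(x)-(\ov{x}+1)f_m(\ov{x}))/(x-\ov{x})\\
 o(2n)&x+\ov{x}&f_m(x)+f_m(\ov{x})-\delta_{m0}\\ \hline
\end{array}
\]
The factorial characters are those with $f_m(x)=(x|\a)^m$.

\begin{Definition}\label{def-chain}
Write $\ph\to\psi$ if $\ph$ satisfies (\ref{eqn-RI}) for all $m\geq0$, with $b_m,c_m,d_m\in K$ and $c_0=d_0=0$, and $\psi_m=\ph_m-c_m\ph_{m-1}$. A chain of length $n$ beginning with $\ph$ is a succession of monic sequences
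\[
 \ph=\ph^{(n)}\to\ph^{(n-1)}\to\cdots\to\ph^{(1)}.
\]
The coefficients of $\ph^{(k)}\to\ph^{(k-1)}$ are denoted by $b_{k,m},c_{k,m},d_{k,m}$.
\end{Definition}

Thus $\ph\to\psi$ if and only if, for each $m$, both $\psi_m$ and $y\psi_m$ lie in the $K$-span of $\ph_{m-1},\ph_m,\ph_{m+1}$. With a second indeterminate $w$ the relation reads
\begin{equation}\label{eqn-pencil}
 \ph_{m+1}(y)-(w+b_m)\ph_m(y)+(c_mw+d_m)\ph_{m-1}(y)=(y-w)\,\psi_m(y).
\end{equation}

Generically, the first step of a chain implies all the others. This follows from a Darboux-type transformation, of a kind familiar from the $R_I$ chain of Vinet and Zhedanov~\cite{VZ}.

\begin{Lemma}\label{lem-step}
Let $\ph\to\psi$, and put $\beta_m=b_m-c_{m+1}$ and $e_m=d_m-c_m\beta_m$. If $e_m\neq0$ for all $m\geq1$, then $\psi$ is of type $R_I$, with coefficients $c'_0=c'_1=0$ and
\[
 c'_m=\frac{c_{m-1}e_m}{e_{m-1}}\quad(m\geq2),\qquad b'_m=\beta_m+c'_m,\qquad d'_m=e_m+c'_m\beta_{m-1}.
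\]
\end{Lemma}

\pf The definitions give $\psi_{m+1}=(y+\beta_m)\psi_m-e_m\ph_{m-1}$, which settles $m=0,1$. For $m\geq2$ substitute
\[
 e_m\ph_{m-1}=e_m\psi_{m-1}+c'_me_{m-1}\ph_{m-2}
 =e_m\psi_{m-1}+c'_m\big((y+\beta_{m-1})\psi_{m-1}-\psi_m\big).
\]
\qed

\begin{Lemma}\label{lem-examples}
Each of the following begins chains of every length:
\begin{itemize}
\item[(i)] a solution of (\ref{eqn-RI}) with all $c_m=0$, and so any sequence of monic orthogonal polynomials;
\item[(ii)] the solution of (\ref{eqn-RI}) whose coefficients are independent indeterminates;
\item[(iii)] the sequence whose $m$th term is the monic orthogonal polynomial of degree $m$ for $\nu_m=\nu/\prod_{j=1}^m(1+t_jy)$. Here $\nu$ is a positive measure on $\mathbb R$ with infinite support and finite moments, and each $1+t_jy$ has a positive lower bound on the support.
\end{itemize}
\end{Lemma}

\pf In case (i) we have $\ph\to\ph$. In case (ii) we iterate Lemma~\ref{lem-step}. By induction, the coefficients at each stage are rational functions that are defined at $c_1=c_2=\cdots=0$ and specialise there to $b_m,0,d_m$. Each $e_m$ with $m\geq1$ therefore specialises to $d_m$, and is non-zero.

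In case (iii) put $\nu_r=\nu$ for $r\leq0$, and let $\ph^{(k)}_m$ be the monic orthogonal polynomial of degree $m$ for $\nu_r$, where $r=m-n+k$. Let $m\geq1$. Among polynomials of degree at most $m+1$, those that are $\nu_{r-1}$-orthogonal to all polynomials of degree at most $m-2$ form a space of dimension three. The densities of $\nu_{r-1}$ with respect to $\nu_r$ and $\nu_{r+1}$ are polynomials of degrees at most one and two. Hence $\ph^{(k)}_{m-1},\ph^{(k)}_m,\ph^{(k)}_{m+1}$ form a basis of this space. It also contains $\ph^{(k-1)}_m$ and $y\ph^{(k-1)}_m$, so $\ph^{(k)}\to\ph^{(k-1)}$.
\qed

\section{Preliminary lemmas on weighted tableaux}\label{sec-lemmas}

\begin{Definition}\label{def-local}
A local weighting consists of rational functions $u_{k,m},v_{k,m}\in K(x)$ for $1\leq k\leq n$ and $m\geq1$. The sums $Z_\lambda$ are then defined by (\ref{eqn-Z}) with
\[
 \wgt(T_{ij})=\begin{cases}u_{k,k+j-i}(x_k)&\hbox{if $T_{ij}=k$};\\
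 v_{k,k+j-i}(x_k)&\hbox{if $T_{ij}=\ov{k}$}.\end{cases}
\]
With $v_{k,0}=0$, put $\sigma_{k,m}=u_{k,m+1}+v_{k,m+1}$ and $\pi_{k,m}=u_{k,m+1}v_{k,m}$ for $m\geq0$. The operator $A_k(z)$ acts on sequences $f=(f_m)_{m\geq0}$ by
\[
 (A_k(z)f)_m=f_{m+1}-\sigma_{k,m}(z)f_m+\pi_{k,m}(z)f_{m-1}.
\]
\end{Definition}

We work over the field $L$ obtained by adjoining to $K$ the $x_i$ and countably many further indeterminates. Spans are over $L$ unless otherwise stated. Permutations of the indeterminates act termwise on sequences and preserve linear dependence. Set
\[
 V_k=\ker\big(A_1(x_1)A_2(x_2)\cdots A_k(x_k)\big).
\]
Each $A_k(z)$ is surjective with one-dimensional kernel. Hence $\dim V_k=k$ and $A_k(x_k)V_k=V_{k-1}$.

\begin{Lemma}\label{lem-kernel}
For any local weighting and any basis $f^1,\ldots,f^n$ of $V_n$,
\[
 Z_\lambda=\frac{|\,f^i_{\lambda_j+n-j}\,|}{|\,f^i_{n-j}\,|}\,.
\]
\end{Lemma}

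\pf We use the symplectic lattice of~\cite{HK}. Its levels are $1,\ov1,\ldots,n,\ov{n}$, and levels $k$ and $\ov{k}$ have vertices at the integers $\ell\geq-k$. A step to the next level keeps $\ell$ fixed and has weight $1$. The step from $\ell-1$ to $\ell$ has weight $u_{k,k+\ell}(x_k)$ on level $k$ and $v_{k,k+\ell}(x_k)$ on level $\ov{k}$. Row $i$ of a tableau records the levels of the horizontal steps of a path from $(i,-i)$ to $(\ov{n},\lambda_i-i)$. Column strictness says that these paths do not meet.

For $i\leq k$ let $h^{i,k}_m$ be the total weight of the paths from $(i,-i)$ to $(\ov{k},m-k)$, and put $h^{k,k-1}=0$. The Lindstr\"om-Gessel-Viennot theorem~\cite{Lin,GV} gives $Z_\lambda=|\,h^{i,n}_{\lambda_j+n-j}\,|$. If $t_m$ is the total weight of the paths from $(i,-i)$ to $(k,m-k)$, then separating the last step gives
\[
 t_m=h^{i,k}_m-v_{k,m}(x_k)\,h^{i,k}_{m-1},\qquad h^{i,k-1}_m=t_{m+1}-u_{k,m+1}(x_k)\,t_m.
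\]
Thus $A_k(x_k)h^{i,k}=h^{i,k-1}$, so each $h^{i,n}$ lies in $V_n$. These $n$ sequences form a basis because $|\,h^{i,n}_{n-j}\,|=Z_\emptyset=1$. The stated ratio is unaffected by a change of basis.
\qed

The $Z_\lambda$ are therefore the Pl\"ucker coordinates of $V_n$, and they determine it. We shall also use the following standard fact.
\begin{itemize}
\item[($*$)] If $p_1,\ldots,p_r\in K(x)$ are linearly independent over $K$ and $t_1,\ldots,t_r$ are distinct indeterminates, then $|\,p_j(t_i)\,|\neq0$.
\end{itemize}
It follows by induction on $r$, expanding along the last row, since the $p_j(t_r)$ remain independent over $K(t_1,\ldots,t_{r-1})$.

\begin{Lemma}\label{lem-descent}
Let $g=(g_m)_{m\geq0}$ be a sequence of $K$-linearly independent elements of $K(x)$, with $g_0=1$, and let $y\in g_1+K$. Suppose that $V_k$ is spanned by $g(x_1),\ldots,g(x_k)$. Then $A_k(x)g(x)=0$. If $k\geq2$, there are also constants $\gamma_m\neq0$, $b_m$, $c_m$, $d_m$ such that:
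\begin{itemize}
\item[(i)] $\sigma_{k,m}=\gamma_my+b_m$ and $\pi_{k,m}=c_my+d_m$;
\item[(ii)] $g_m$ is a polynomial in $y$ of degree $m$ with leading coefficient $\gamma_0\cdots\gamma_{m-1}$;
\item[(iii)] $V_{k-1}$ is spanned by $g'(x_1),\ldots,g'(x_{k-1})$, where $g'_m=\gamma_mg_m-c_mg_{m-1}$.
\end{itemize}
\end{Lemma}

\pf By ($*$), the sequences $g(t)$ for distinct indeterminates $t$ are linearly independent. Let $f(x)$ be the solution of $A_k(x)f(x)=0$ with $f_0=1$. Then $f(x_k)\in V_k$, so it lies in the span of $g(x_1),\ldots,g(x_k)$. This remains true when $x_1,\ldots,x_{k-1}$ are replaced by new indeterminates. The two spans meet in the line through $g(x_k)$, so $f=g$.

Now let $k\geq2$ and put $h(x,z)=A_k(z)g(x)$. The kernel of $A_k(z)$ is spanned by $g(z)$. Hence, for fixed $z$, the sequences $h(t,z)$ with distinct indeterminates $t\neq z$ are linearly independent.

The space $V_{k-1}=A_k(x_k)V_k$ is spanned by the $h(x_i,x_k)$ with $i<k$. Its definition does not involve $x_k$, so it also contains $h(x_1,z)$ for a new indeterminate $z$. Replacing $x_2,\ldots,x_{k-1}$ by new indeterminates and intersecting spans as before, we find that $h(x_1,z)$ is proportional to $h(x_1,x_k)$. Since $h_0(x,z)=y(x)-y(z)$, the sequence $g'(x)=h(x,z)/(y(x)-y(z))$ is independent of $z$. Thus
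\begin{equation}\label{eqn-sep}
 g_{m+1}(x)-\sigma_{k,m}(z)g_m(x)+\pi_{k,m}(z)g_{m-1}(x)=(y(x)-y(z))\,g'_m(x).
\end{equation}

This is an identity in $K(x)\otimes_K K(z)$. Applying $K$-linear functionals on $K(x)$ dual to the $g_r$ shows that $\sigma_{k,m}$ and $\pi_{k,m}$ lie in $K+Ky$, which gives (i). The coefficient of $y(z)$ in (\ref{eqn-sep}) then gives (iii). Finally, $A_k(x)g(x)=0$ shows inductively that $g_m\in K[y]$ has degree at most $m$. Independence of $g_0,\ldots,g_m$ forces the degree to be $m$. This gives $\gamma_m\neq0$ and (ii).
\qed

The boxes of a tableau that contain $k$ or $\ov{k}$ form a skew diagram $\theta$ with at most two boxes in each column. In each row of $\theta$, the boxes that are alone in their columns are consecutive. We call them a {\em run}.

\begin{Lemma}\label{lem-runs}
Give $k$ and $\ov{k}$ arbitrary weights in each box of $\theta$. The total weight $G_\theta$ of the semistandard fillings of $\theta$ with $k$ and $\ov{k}$ is a product over two-box columns and runs. A two-box column contributes the weight of $k$ above $\ov{k}$. A run of length $s$, in whose $r$th box $k$ and $\ov{k}$ have weights $u_r$ and $v_r$, contributes $C_s$, where $C_{-1}=0$, $C_0=1$ and
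\begin{equation}\label{eqn-cont}
 C_{s+1}=(u_{s+1}+v_{s+1})\,C_s-u_{s+1}v_s\,C_{s-1}.
\end{equation}
\end{Lemma}

\pf The entries in two-box columns are forced. In any row the forced entries $k$ lie to the left of the run and the forced entries $\ov{k}$ to its right. The runs may therefore be filled independently, and $C_s=\sum_{r=0}^s u_1\cdots u_rv_{r+1}\cdots v_s$. It follows that $C_{s+1}-v_{s+1}C_s=u_1\cdots u_{s+1}=u_{s+1}(C_s-v_sC_{s-1})$.
\qed

\section{Combinatorial realisation of ninth variation characters}\label{sec-main}

\begin{Definition}\label{def-adapted}
Let $y\in K(x)$ be non-constant. A local weighting is adapted to a chain of length $n$ if $A_1(x)\ph^{(1)}(y)=0$ and
\begin{equation}\label{eqn-adapted}
 \sigma_{k,m}=y+b_{k,m},\qquad \pi_{k,m}=c_{k,m}\,y+d_{k,m}\qquad(2\leq k\leq n,\ m\geq0).
\end{equation}
\end{Definition}

The condition on $A_1$ is automatic if the chain extends by one more step and (\ref{eqn-adapted}) also holds for $k=1$.

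\begin{Theorem}\label{thm-main}
Let $\ph$ be a monic sequence and let $y\in K(x)$ be non-constant. A local weighting satisfies
\begin{equation}\label{eqn-main}
 s^\ph_\lambda(\y)=\sum_{T\in{\cal T}^{sp}_\lambda}\ \prod_{(i,j)\in F^\lambda}\wgt(T_{ij})\qquad\hbox{for all $\lambda$}
\end{equation}
if and only if it is adapted to a chain of length $n$ beginning with $\ph$. Every chain has an adapted weighting, for example
\begin{equation}\label{eqn-canon}
 v_{k,m}=\frac{\ph^{(k)}_m(y)}{\ph^{(k)}_{m-1}(y)},\qquad
 u_{k,m+1}=(c_{k,m}\,y+d_{k,m})\,\frac{\ph^{(k)}_{m-1}(y)}{\ph^{(k)}_m(y)},
\end{equation}
where we take $c_{1,m}=d_{1,m}=0$. Hence a formula (\ref{eqn-main}) exists if and only if $\ph$ begins a chain of length $n$.
\end{Theorem}

\pf For an adapted weighting, (\ref{eqn-pencil}) gives
\[
 A_k(x_k)\,\ph^{(k)}(y_i)=(y_i-y_k)\,\ph^{(k-1)}(y_i)\qquad(k\geq2).
\]
Therefore, for $i=1,\ldots,n$,
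\[
 A_1(x_1)\cdots A_n(x_n)\,\ph(y_i)=\prod_{k=2}^n(y_i-y_k)\cdot A_1(x_1)\,\ph^{(1)}(y_i)=0.
\]
The $\ph(y_i)$ are independent, so they form a basis of $V_n$. Lemma~\ref{lem-kernel} now gives (\ref{eqn-main}).

Conversely, suppose that (\ref{eqn-main}) holds. Then $V_n$ and the span of the $\ph(y_i)$ have the same Pl\"ucker coordinates, so they coincide. Apply Lemma~\ref{lem-descent} with $g=\ph(y)$. If $n\geq2$, all $\gamma_m$ equal $1$ because $\ph$ is monic. We obtain a step $\ph\to\ph^{(n-1)}$ that satisfies (\ref{eqn-adapted}) for $k=n$, and $V_{n-1}$ is spanned by the $\ph^{(n-1)}(y_i)$ with $i<n$. Repeating the argument produces the chain. At $k=1$ the Lemma gives $A_1(x)\ph^{(1)}(y)=0$.

For $k\geq2$ the weights (\ref{eqn-canon}) satisfy (\ref{eqn-adapted}) by (\ref{eqn-RI}). For $k=1$ they give $\pi_{1,m}=0$ and $\sigma_{1,m}=\ph^{(1)}_{m+1}/\ph^{(1)}_m$, so $A_1(x)\ph^{(1)}(y)=0$.
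\qed

In particular, every sequence in Lemma~\ref{lem-examples} has a tableau formula in every rank. For the Hermite polynomials, defined by $H_{m+1}=yH_m-mH_{m-1}$, the entries $k$ and $\ov{k}$ in box $(i,j)$ may be given the weights
\[
 (m-1)\,\frac{H_{m-2}(y_k)}{H_{m-1}(y_k)}\qquad\hbox{and}\qquad\frac{H_m(y_k)}{H_{m-1}(y_k)},\qquad\hbox{where $m=k+j-i$}.
\]
The denominators in (\ref{eqn-canon}) disappear when $k$ and $\ov{k}$ are summed together.

\begin{Corollary}\label{cor-branch}
Let $\ph\to\psi$ be the first step of a chain of length $n\geq2$. Then
\[
 s^\ph_\lambda(y_1,\ldots,y_n)=\sum_\mu s^\psi_\mu(y_1,\ldots,y_{n-1})\,G_{\lambda/\mu}(y_n),
\]
summed over the $\mu\subseteq\lambda$ with at most $n-1$ parts for which $\lambda/\mu$ has at most two boxes in each column. Label box $(i,j)$ by $n+j-i$. Then $G_{\lambda/\mu}(y)$ is the product of $c_my+d_m$ for each two-box column with lower label $m$, and of $C_{r,s}(y)$ for each run with labels $r+1,\ldots,s$. Here $C_{r,m}$ is the solution of (\ref{eqn-RI}) with $C_{r,r-1}=0$ and $C_{r,r}=1$. In particular, $C_{0,s}=\ph_s$.
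\end{Corollary}

\pf Remove the entries $n$ and $\ov{n}$ in (\ref{eqn-main}), and use Lemma~\ref{lem-runs} and (\ref{eqn-adapted}).
\qed

For orthogonal polynomials with $n=2$ and $\lambda=(m,m)$, this is the Christoffel-Darboux formula.

We next drop the assumption that the tableau sums have the form (\ref{eqn-s}). Some non-degeneracy condition is needed, since constant weights always give symmetric sums.

\begin{Theorem}\label{thm-sym}
Let $n\geq2$. The sums $Z_\lambda$ of a local weighting are all symmetric in $x_1,\ldots,x_n$ and linearly independent over $K$ if and only if the following holds. After the weights on each diagonal are divided by a suitable non-zero constant, the weighting is adapted to a chain of length $n$ for some non-constant $y\in K(x)$. In that case each $Z_\lambda$ is a non-zero constant multiple of $s^\ph_\lambda(\y)$, where $\ph$ begins the chain.
\end{Theorem}

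\pf Sufficiency follows from Theorem~\ref{thm-main}, since the $s^\ph_\lambda$ are symmetric and have the Schur polynomials as their top degree parts.

For necessity, let $g(x)$ solve $A_n(x)g(x)=0$ with $g_0=1$. The Pl\"ucker coordinates of $V_n$ are symmetric, so $V_n$ is stable under permutations of $x_1,\ldots,x_n$. It contains $g(x_n)$, and hence every $g(x_i)$.

Suppose that the $K$-span of the $g_m$ has a basis $p_1,\ldots,p_r$ with $r\leq n$. Write $g(x)=\sum_s p_s(x)\,\epsilon^s$, where the $\epsilon^s$ are non-zero sequences with terms in $K$. By ($*$) we have $\epsilon^1\in V_n$. Adjoin $\epsilon^1$ to a basis of $V_n$, and take a minor of order $n+1$ that includes a non-zero term of $\epsilon^1$. This minor vanishes, and its expansion along $\epsilon^1$ is a non-trivial $K$-linear relation among the $Z_\lambda$. This is a contradiction.

By ($*$), therefore, $g(x_1),\ldots,g(x_n)$ form a basis of $V_n$, and
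\[
 Z_\lambda=\frac{|\,g_{\lambda_j+n-j}(x_i)\,|}{|\,g_{n-j}(x_i)\,|}\,.
\]
A $K$-linear relation $\sum_{m\leq M}\kappa_mg_m=0$ gives $\sum_m\kappa_mZ_{(M^{n-1},m)}=0$. Hence the $g_m$ are independent, and Lemma~\ref{lem-descent} applies. It gives $g_m=\gamma_0\cdots\gamma_{m-1}\,\ph_m(y)$ with $\ph$ a monic sequence, so that
\[
 Z_\lambda=s^\ph_\lambda(\y)\prod_{(i,j)\in F^\lambda}\gamma_{n-1+j-i}.
\]
Now divide all weights in box $(i,j)$ by $\gamma_{n-1+j-i}$ and apply Theorem~\ref{thm-main}.
\qed

The recurrence (\ref{eqn-RI}) remains necessary even when the weights are allowed to vary along diagonals.

\begin{Theorem}\label{thm-cells}
Let $n\geq2$. Suppose that (\ref{eqn-main}) holds with the weight of $k$ or $\ov{k}$ in box $(i,j)$ an arbitrary element of $K(x_k)$, depending on the entry and on both $i$ and $j$. Then $\ph$ is of type $R_I$.
\end{Theorem}

\pf Removing $n$ and $\ov{n}$ gives $s^\ph_\lambda=\sum_\mu Z'_\mu G_{\lambda/\mu}$, where $G_{\lambda/\mu}\in K(x_n)$, $G_{\mu/\mu}=1$ and $Z'_\mu\in K(x_1)\otimes\cdots\otimes K(x_{n-1})$. Fix $M$, and extend the coefficient of $y^M$ from $K[y]$ to a $K$-linear functional on $K(x)$. Let $\Lambda$ apply this functional in each of $x_1,\ldots,x_{n-2}$. For the rest of the proof write $y=y_{n-1}$ and $w=y_n$.

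Let $\lambda_1\leq M$. By (\ref{eqn-top}), $\Lambda s^\ph_\lambda$ vanishes unless $\lambda=(M^{n-2},p,q)$, in which case it equals
\[
 S_{p,q}=\frac{\ph_{p+1}(y)\ph_q(w)-\ph_{p+1}(w)\ph_q(y)}{y-w}\,.
\]
Induction on $|\mu|$ shows that $\Lambda Z'_\mu=0$ if $\mu_1\leq M$ and $\mu\not\supseteq(M^{n-2})$. Thus $S_{p,q}=\sum_m g_m\,G_{(p,q)/(m)}$, with $g_m\in K(x_{n-1})$ and $G$ computed from the weights in the last two rows. Applying (\ref{eqn-cont}) to the upper run gives
\[
 S_{p+1,q}-\sigma S_{p,q}+\pi S_{p-1,q}=g_{p+1}R_q\qquad(q\leq p<M).
\]
Here $\sigma,\pi\in K(x_n)$ depend only on $p$, while $R_q\in K(x_n)$ is the weight of the lower run of length $q$. The case $p=q$ is included because $S_{q-1,q}=0$.

Take $p\geq1$ and put $B=\ph_{p+2}-\sigma\ph_{p+1}+\pi\ph_p$. The cases $q=0$ and $q=1$ give
\[
 B(y)-B(w)=(y-w)\,g_{p+1},\qquad B(w)=g_{p+1}\,(\ph_1(w)-R_1).
\]
By the first equation, $g_{p+1}$ is monic of degree $p+1$ in $y$, so it does not lie in $K(x_n)$. The second then forces $B(w)=0$. Hence $B(y)=(y-w)g_{p+1}$. Applying $K$-linear functionals on $K(x_n)$ dual to $1$ and $w$ places $g_{p+1}$ and $yg_{p+1}$ in the $K$-span of $\ph_p,\ph_{p+1},\ph_{p+2}$. Since $M$ is arbitrary, this proves (\ref{eqn-RI}) for all $m\geq2$. For $m=0,1$ it holds for every monic sequence.
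\qed

For example, a sequence beginning $1,\,y,\,y^2,\,y^3+1$ has no such formula in any rank $n\geq2$.

\section{Explicit formulae in the factorial case}\label{sec-fact}

For $gl(n)$ take $y=x$ and $\ph_m=(x|\a)^m$. The constant chain has the adapted weighting $u_{k,m}=x+a_m$, $v_{k,m}=0$, and (\ref{eqn-main}) is the usual formula for factorial Schur functions.

From now on $y=x+\ov{x}$. Let $\a=(a_\ell)_{\ell\in\mathbb Z}$ with $a_\ell=0$ for $\ell<0$, and put $(\tau^r\a)_\ell=a_{\ell+r}$. Define
\[
 E_m(x)=(x+a_0)(x+a_1)\cdots(x+a_m),\qquad \Phi^{\a}_m(y)=\frac{E_m(x)-E_m(\ov{x})}{x-\ov{x}}\,.
\]
Then $s^{\Phi^\a}_\lambda$ is the factorial character of $sp(2n)$ if $a_0=0$, and that of $so(2n+1)$ if $a_0=1$. For ordinary characters, an interpolation of this kind was studied by Bisi and Zygouras~\cite{BZ}.

\begin{Corollary}\label{cor-fact}
For arbitrary $a_0$, the weights (\ref{eqn-HK}) give $Z_\lambda=s^{\Phi^\a}_\lambda(\y)$. Conversely, let $n\geq2$, and suppose that a local weighting with $u_{k,m}\in x+K$ and $v_{k,m}\in\ov{x}+K$ has all its sums $Z_\lambda$ symmetric. Then there is an $\a$ such that $Z_\lambda=s^{\Phi^\a}_\lambda(\y)$ for all $\lambda$.
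\end{Corollary}

\pf The sequences $E_m(x)$ and $E_m(\ov{x})$, and hence $\Phi^\a_m$, satisfy
\begin{equation}\label{eqn-factrec}
 f_{m+1}=(y+a_m+a_{m+1})\,f_m-(x+a_m)(\ov{x}+a_m)\,f_{m-1}.
\end{equation}
This is of type $R_I$, because $(x+a_m)(\ov{x}+a_m)=a_my+1+a_m^2$. Since $E_m-a_mE_{m-1}=xE_{m-1}$, we have $\Phi^\a\to\Phi^{\tau^{-1}\a}$. The weights (\ref{eqn-HK}) are $u_{k,m}=x+a_{k-n+m-1}$ and $v_{k,m}=\ov{x}+a_{k-n+m}$. They are adapted to the chain $\ph^{(k)}=\Phi^{\tau^{k-n}\a}$, so Theorem~\ref{thm-main} applies.

For the converse, the part of $Z_\lambda$ of highest total degree is the Schur polynomial $s_\lambda(\x)$. The $Z_\lambda$ are therefore independent. In the proof of Theorem~\ref{thm-sym} we have $g_1=\sigma_{n,0}$, so we may take $y=x+\ov{x}$, and then all $\gamma_m=1$. Write $u_{n,m+1}=x+a_m$. The condition $\pi_{n,m}\in K+Ky$ forces $v_{n,m}=\ov{x}+a_m$. Hence $g$ satisfies (\ref{eqn-factrec}), and $g=\Phi^\a$.
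\qed

The case $a_0=0$ is the symplectic formula of~\cite{HK}. The case $a_0=1$ gives the odd orthogonal factorial characters on the same tableaux, with no extra letter.

Set $a_0=0$ from here on. To recover the odd orthogonal formula of~\cite{HK}, use the identity $(x+1)(x|\a)^m=(x|\a)^{m+1}+(1-a_{m+1})(x|\a)^m$ in each column of the numerator of (\ref{eqn-s}). This gives
\[
 so_\lambda(\x,\ov{\x},1|\a)=\sum_{\mu}s^{\Phi^{\tau\a}}_\mu(\y)\prod_{(i,j)\in\lambda/\mu}(1-a_{n+1+j-i}),
\]
summed over vertical strips $\lambda/\mu$. Filling the strip with a letter $0$ and applying Corollary~\ref{cor-fact} yields their sum over the tableaux of Sundaram~\cite{Sun}.

For $o(2n)$, let ${\cal T}^{eo}_\lambda$ consist of those $T\in{\cal T}^{sp}_\lambda$ that satisfy
\begin{itemize}
\item[(E)] if $T_{k1}=k$, then each $\ov{k}$ in row $k$ has a $k$ directly above it.
\end{itemize}
Let $\zeta(T)$ be the number of $k$ with $T_{k-1,1}=k$ and $T_{k1}=\ov{k}$.

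We take the even orthogonal tableaux of Koike and Terada~\cite{KT} in the form given in~\cite{AFHS}, with $k$ and $\ov{k}$ interchanged. They are semistandard on the alphabet $\cdots<\sharp_k<\flat_k<k<\ov{k}<\cdots$, have all entries of row $k$ at least $\flat_k$, and satisfy (E). The letters $\sharp_k$ and $\flat_k$ occur only together, in boxes $(k-1,1)$ and $(k,1)$.

\begin{Corollary}\label{cor-KT}
The character $o_\lambda(\x,\ov{\x}|\a)$ is the sum of $\prod\wgt(T_{ij})$ over the even orthogonal Koike-Terada tableaux of shape $\lambda$, where $a_\ell=0$ for $\ell\leq0$ and
\[
\begin{array}{|c|l|}\hline
 T_{ij}&\wgt(T_{ij})\\ \hline
 k&x_k+a_{2k-1-n+j-i+\delta_{ik}}\\
 \ov{k}&\ov{x}_k+a_{2k-n+j-i}\\
 \sharp_k&1+a_{k+1-n}\,\ov{x}_k\\
 \flat_k&1+a_{k+1-n}\,x_k\\ \hline
\end{array}
\]
Equivalently, as in~\cite{HK}, it is the sum of $2^{\zeta(T)}\prod\wgt(T_{ij})$ over $T\in{\cal T}^{eo}_\lambda$.
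\end{Corollary}

\pf Let $\Psi^\a_m=(x|\a)^m+(\ov{x}|\a)^m-\delta_{m0}$. This sequence satisfies (\ref{eqn-factrec}) with two changes: $\Psi^\a_1=y+2a_1$, and the last coefficient is doubled at $m=1$. As before, $\Psi^\a\to\Psi^{\tau^{-1}\a}$.

Iterate Corollary~\ref{cor-branch} along this chain. For each $k$, the factors differ from the symplectic ones in only two places. First, a two-box column ending at $(k,1)$ has its weight doubled, which accounts for $2^{\zeta(T)}$. Second, a run of length $s\geq1$ starting at $(k,1)$ contributes
\[
 (x_k|\tau^{k-n}\a)^s+(\ov{x}_k|\tau^{k-n}\a)^s.
\]
These are the tabulated weights of the two constant fillings of that run, and (E) says exactly that the run is constant. This proves the second statement.

Replacing each pair $\sharp_k,\flat_k$ by $k,\ov{k}$ maps the Koike-Terada tableaux onto ${\cal T}^{eo}_\lambda$. Indeed, the other entries of rows $k-1$ and $k$ are then at least $k$ and $\ov{k}$ respectively. The fibre over $T$ has size $2^{\zeta(T)}$. The map preserves weights because $(1+a\ov{x})(1+ax)=(x+a)(\ov{x}+a)$.
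\qed

\section{The tableaux of De Concini and of Kashiwara and Nakashima}\label{sec-KN}

The symplectic tableaux of~\cite{KN} are semistandard for the order $1<\cdots<n<\ov{n}<\cdots<\ov1$, subject to further conditions on columns and on pairs of adjacent columns. For $n=2$, those of shape $(m,m)$ are the sequences of $m$ columns that weakly increase in the list
\begin{equation}\label{eqn-cols}
 \binom{1}{2},\quad\binom{1}{\ov2},\quad\binom{2}{\ov2},\quad\binom{2}{\ov1},\quad\binom{\ov2}{\ov1},
\end{equation}
with the middle column used at most once. De Concini's order is a relabelling of this one. To cover both conventions for the column of weight zero, we also allow $\binom{1}{\ov1}$ to replace the middle column.

\begin{Theorem}\label{thm-KN}
Let $n\geq2$, and let $a_1,a_2,a_3\in K$ be algebraically independent over $\mathbb Q$. Give each entry $k$ or $\ov{k}$ in box $(i,j)$ a weight $x_k+\alpha$ or $\ov{x}_k+\alpha$ respectively, with $\alpha\in K$ depending arbitrarily on the entry and on $(i,j)$. Then for some $m\in\{1,2,3\}$ the weighted sum over Kashiwara-Nakashima tableaux of shape $(m^n)$ differs from $sp_{(m^n)}(\x,\ov{\x}|\a)$. For $n=2$ this holds with either choice of middle column in (\ref{eqn-cols}).
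\end{Theorem}

\pf Suppose that equality holds for $m=1,2,3$, and take the coefficient of $(x_1\cdots x_{n-2})^m$. Only tableaux whose row $k$ is filled with $k$ for every $k\leq n-2$ contribute. The column condition of~\cite{KN} excludes $\ov{k}$ from a column containing $1,\ldots,k$. The last two rows therefore form an arbitrary rank two tableau on the letters $n-1,n,\ov{n},\ov{n-1}$. In view of (\ref{eqn-top}), we may assume that $n=2$.

Write $x=x_1$, $z=x_2$, $y=x+\ov{x}$, $w=z+\ov{z}$ and $\ph=\Phi^\a$. For $m\leq3$ the tableau sum is, by assumption,
\[
 S_m=\frac{\ph_{m+1}(y)\ph_m(w)-\ph_m(y)\ph_{m+1}(w)}{y-w}\,.
\]
The polynomial $\ph_2$ is coprime to $\ph_1$ and to $\ph_3$, since the resultants are polynomials in $a_1,a_2,a_3$ that are non-zero at $\a=0$.

In column $j$, let $P_j,U_j,V_j$ be the weights of $1,2,\ov2$ in the upper box, and let $U'_j,V'_j,Q_j$ be those of $2,\ov2,\ov1$ in the lower box. The middle column has weight $W_j=U_jV'_j$ or $W_j=P_jQ_j$. Put $D_m=\sum_{r=0}^mU'_1\cdots U'_rV'_{r+1}\cdots V'_m$. The tableaux that avoid the last two columns of (\ref{eqn-cols}) have total weight
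\begin{equation}\label{eqn-Y1}
 Y_m=P_1\cdots P_{m-1}\,(P_mD_m+W_mD_{m-1}).
\end{equation}
Removing final columns of those two types gives, for $m=2,3$,
\begin{equation}\label{eqn-Y2}
 Y_m=S_m-(U_m+V_m)\,Q_mS_{m-1}+U_mV_{m-1}\,Q_mQ_{m-1}S_{m-2}.
\end{equation}

We first determine the coefficients in (\ref{eqn-Y2}). The coefficient of $z^m$ in (\ref{eqn-Y1}) is a polynomial in $x$, while in (\ref{eqn-Y2}) it is $\ph_m(y)-Q_m\ph_{m-1}(y)$. Now $\ph_m(y)-(\ov{x}+a_m)\ph_{m-1}(y)=E_{m-1}(x)$, and $\ph_{m-1}(y)$ is not a polynomial in $x$. Hence $Q_m=\ov{x}+a_m$ for $m=2,3$.

Next, the coefficient of $\ov{x}^3$ in $Y_3$ gives
\[
 \ph_3(w)-(U_3+V_3)\,\ph_2(w)+U_3V_2\,\ph_1(w)=0.
\]
Put $\sigma=w+a_2+a_3$ and $\pi=(z+a_2)(\ov{z}+a_2)$. By (\ref{eqn-factrec}),
\[
 (U_3+V_3-\sigma)\,\ph_2(w)=(U_3V_2-\pi)\,\ph_1(w).
\]
The first bracket is a constant, so coprimality gives $U_3+V_3=\sigma$ and $U_3V_2=\pi$.

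We can now evaluate $Y_3$. Let
\[
 \theta_m(x)=(x+a_{m+1})\ph_m(w)-\ph_{m+1}(w)=\frac{(x-z)E_m(z)-(x-\ov{z})E_m(\ov{z})}{z-\ov{z}}\,.
\]
Then $\theta_3=\sigma\theta_2-\pi\theta_1$ and
\[
 (x-\ov{x})(y-w)\,S_m=E_m(x)\theta_m(x)-E_m(\ov{x})\theta_m(\ov{x}).
\]
On substituting into (\ref{eqn-Y2}), the terms involving $E_m(\ov{x})$ cancel. The remaining terms give
\[
 (y-w)\,Y_3=x(x+a_1)\big((x+a_2)\,\theta_3(x)-(\ov{x}+a_3)\,\pi\,\theta_1(x)\big).
\]
Since $x(y-w)=(x-z)(x-\ov{z})$ is coprime to $x(x+a_1)$ in $K(z)[x]$, the quotient $Y_3/(x(x+a_1))$ is linear in $x$, with leading coefficient $\ph_3(w)$. At $x=-a_2$ we have $\theta_1=-\ph_2(w)$ and $y-w=-\pi/a_2$. It follows that
\begin{equation}\label{eqn-Y3}
 Y_3=x(x+a_1)\big((x+a_2)\,\ph_3(w)+(1-a_2a_3)\,\ph_2(w)\big).
\end{equation}

\medskip\noindent{\bf Case $W_j=P_jQ_j$.}
Comparing coefficients of $z^3$ in (\ref{eqn-Y1}) and (\ref{eqn-Y3}) gives $P_1P_2P_3=x(x+a_1)(x+a_2)$. Then (\ref{eqn-Y1}) vanishes at $x=-a_2$, whereas (\ref{eqn-Y3}) does not.

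\medskip\noindent{\bf Case $W_j=U_jV'_j$.}
The coefficient of $x^m$ in $S_m$ gives $D_m=\ph_m(w)$. As a polynomial in $x$, (\ref{eqn-Y3}) has only the roots $0$ and $-a_1$ in $K$, both simple. Hence $P_1P_2=x(x+a_1)$, and so
\[
 (W_3-1+a_2a_3)\,\ph_2(w)=(x+a_2-P_3)\,\ph_3(w).
\]
The bracket on the right is a constant, so coprimality gives $W_3=1-a_2a_3$. But $(z+\alpha)(\ov{z}+\alpha')$ is constant only when $\alpha=\alpha'=0$, and it then equals $1$. This contradicts $a_2a_3\neq0$.
\qed

\section{Closing remarks}

For weights that are constant along diagonals, Theorems~\ref{thm-main} and~\ref{thm-sym} are exact in every rank. For weights depending separately on row and column, Theorem~\ref{thm-cells} shows that type $R_I$ is necessary. It is also sufficient when $n=2$, and generically for all $n$. We have not determined whether this extra freedom admits, for $n\geq3$, any degenerate sequences of type $R_I$ that begin no chain of length $n$.

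Theorem~\ref{thm-KN} concerns weights of the form used in~\cite{HK}, attached to single boxes and independent of the shape. It leaves open rules in which the weight of an entry also depends on neighbouring entries. A non-local weighting can always be obtained by transporting (\ref{eqn-HK}) through the bijection of Sheats~\cite{She}.

\begin{thebibliography}{99}
\bibitem{AFHS} S.P. Albion, I. Fischer, H. H\"ongesberg and F. Schreier-Aigner, Skew symplectic and orthogonal characters through lattice paths, arXiv:2305.11730.
\bibitem{BZ} E. Bisi and N. Zygouras, Transition between characters of classical groups, decomposition of Gelfand-Tsetlin patterns and last passage percolation, arXiv:1905.09756.
\bibitem{DeC} C. De Concini, Symplectic standard tableaux, {\em Adv. Math.} {\bf 34} (1979).
\bibitem{vDE} J.F. van Diejen and E. Emsiz, Branching formula for Macdonald-Koornwinder polynomials, {\em J. Algebra} {\bf 444} (2015).
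\bibitem{GV} I. Gessel and G. Viennot, Binomial determinants, paths, and hook length formulae, {\em Adv. Math.} {\bf 58} (1985).
\bibitem{Gol} M. Goltsblat, Ninth variation of classical group characters of type A-D and Littlewood identities, {\em Electron. J. Combin.} {\bf 30}(4) (2023), P4.9.
\bibitem{GG} I. Goulden and C. Greene, A new tableau representation for supersymmetric Schur functions, {\em J. Algebra} {\bf 170} (1994).
\bibitem{HK} A.M. Hamel and R.C. King, Factorial characters of the classical Lie groups and their combinatorial realisations, arXiv:1710.00638.
\bibitem{IM} M.E.H. Ismail and D.R. Masson, Generalized orthogonality and continued fractions, {\em J. Approx. Theory} {\bf 83} (1995).
\bibitem{KN} M. Kashiwara and T. Nakashima, Crystal graphs for representations of the $q$-analogue of classical Lie algebras, {\em J. Algebra} {\bf 165} (1994).
\bibitem{Kin} R.C. King, Weight multiplicities for the classical groups, {\em Lecture Notes in Physics} {\bf 50} (1976).
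\bibitem{KT} K. Koike and I. Terada, Young diagrammatic methods for the restriction of representations of complex classical Lie groups to reductive subgroups of maximal rank, {\em Adv. Math.} {\bf 79} (1990).
\bibitem{Lin} B. Lindstr\"om, On the vector representations of induced matroids, {\em Bull. London Math. Soc.} {\bf 5} (1973).
\bibitem{Mac} I.G. Macdonald, Schur functions: theme and variations, {\em S\'em. Lothar. Combin.} {\bf 28} (1992).
\bibitem{NNSY} J. Nakagawa, M. Noumi, M. Shirakawa and Y. Yamada, Tableau representation for Macdonald's ninth variation of Schur functions, in {\em Physics and Combinatorics 2000}, World Scientific, 2001.
\bibitem{SV} A.N. Sergeev and A.P. Veselov, Jacobi-Trudy formula for generalized Schur polynomials, {\em Mosc. Math. J.} {\bf 14} (2014).
\bibitem{She} J.T. Sheats, A symplectic jeu de taquin bijection between the tableaux of King and of De Concini, {\em Trans. Amer. Math. Soc.} {\bf 351} (1999).
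\bibitem{Sun} S. Sundaram, Orthogonal tableaux and an insertion algorithm for $SO(2n+1)$, {\em J. Combin. Theory Ser. A} {\bf 53} (1990).
\bibitem{VZ} L. Vinet and A. Zhedanov, An integrable chain and bi-orthogonal polynomials, {\em Lett. Math. Phys.} {\bf 46} (1998).
\end{thebibliography}

\end{document}
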